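# Free energy distributions of the critical random Ising ferromagnet beyond the zero-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sample-to-sample fluctuations of the free energy of a critical disordered Ising ferromagnet. We prove that the total free energy is asymptotically Gaussian, with variance proportional to the volume. The universal fluctuations of order one are instead carried by the difference between the periodic and antiperiodic free energies. In $D=4-\epsilon$ we derive its distribution through order $\epsilon^{1/2}$; the leading term has the form proposed by Dotsenko and Holovatch. We solve the optimal fluctuation problems for both tails, which are ultimately neither exponential nor of Gumbel type. On the lattice, including $D=3$, we prove that if domain wall free energies stay of order one at all scales, the left tail decays at least as fast as $\exp(-c|f|^{D/(D-1)})$.

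## I. Introduction

Weak quenched disorder drives the three-dimensional Ising ferromagnet to a new fixed point (FP) [1], at which many observables fluctuate between samples however large the system is [2]. Dotsenko and Holovatch [3] proposed that the critical free energy is a nonrandom term plus a variable of order one with a universal probability distribution function (PDF). Treating the sample heuristically as a single uniform mode with FP couplings $g_*,u_*$, they obtained

$$f_{\rm DH}=-\ln\int d\phi\;e^{\eta\phi^2/2-g_*\phi^4/4},\tag{1}$$

where $\eta$ is Gaussian with zero mean and variance $2u_*$. This law has an exponential left tail and a Gumbel right tail.

To our knowledge Eq. (1) has not been improved. Later work [4] reviews it or concerns the internal energy in two dimensions. The systematic finite-size expansion [5] was applied in Ref. [6] to the mean free energy and the magnetization moments of random magnets, but the Ising case in $D<4$ was left open there. Critical interface free energy distributions have been found numerically on hierarchical lattices [7].

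The purpose of this paper is to identify the free energy that has a universal PDF and to calculate that PDF in a controlled way. Equations (13)–(15) add two orders to Eq. (1) and fix its location. Equations (18) and (20) give the complete tails, of which those of Ref. [3] are the initial portions. These results are derived in renormalized perturbation theory and by the saddle-point method. Section IV contains two theorems for lattice models, which use neither approximation and apply directly in $D=3$.

## II. Model and renormalization group approach

We use the Hamiltonian of Ref. [3],

$$H=\int d^Dx\Big[\tfrac12(\nabla\phi)^2+\tfrac12\big(\tau-\xi({\bf x})\big)\phi^2+\tfrac14 g\phi^4\Big],\tag{2}$$

in a cube of volume $V=L^D$. The disorder is Gaussian, with zero mean and $\overline{\xi({\bf x})\xi({\bf x}')}=2u\,\delta({\bf x}-{\bf x}')$.

The total free energy $F=-\ln Z$ fluctuates strongly. With a lattice cutoff, integration by parts gives ${\rm Cov}(F,\xi_x)=-u\overline{\langle\phi_x^2\rangle}$. Bessel's inequality then yields a bound of the Wehr–Aizenman type [8],

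$${\rm Var}\,F\ \ge\ \frac u2\sum_x\Big(\overline{\langle\phi_x^2\rangle}\Big)^2\ \propto\ V .\tag{3}$$

This contribution comes from short distances. To remove it we compare two boundary conditions in the same sample:

$$f=F_P-F_A\le0 .\tag{4}$$

Here $P$ is periodic in all directions, while $A$ is antiperiodic along $x_1$ and periodic otherwise.

All additive counterterms are local and cancel in $f$. Moreover, $\overline{e^{-nf}}=\overline{Z_P^{\,n}Z_A^{-n}}$ involves zero replicas in total for every $n$. The whole PDF is therefore governed by the usual random FP, and the dependence of the FP on $n$, neglected in Ref. [3], does not arise.

In terms of the minimally subtracted couplings $v=3g/8\pi^2$ and $w=3u/8\pi^2$, the three-loop FP equations are [9]

$$\begin{aligned}\epsilon&=3v-4w-\tfrac{17}3v^2+\tfrac{46}3vw-\tfrac{82}9w^2+\tfrac38\big(5+4\zeta(3)\big)v^3,\\ \epsilon&=2v-\tfrac83w-\tfrac53v^2+\tfrac{22}3vw-\tfrac{14}3w^2+\tfrac18\big(14+15\zeta(3)\big)v^3 ,\end{aligned}\tag{5}$$

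where the cubic terms have been evaluated at $w=3v/4$. Their known solution is

$$v_*=\sqrt{\frac{24\epsilon}{53}}-\frac{36\,(19+21\zeta(3))}{53^2}\,\epsilon+O(\epsilon^{3/2}),\qquad \frac{w_*}{v_*}=\frac34-\frac38v_*+O(\epsilon).\tag{6}$$

In particular, $3g_*-4u_*=O(g_*^2)$.

## III. Critical free energy distribution function

We set $L=1$ and use dimensional regularization, so that the critical point is $\tau=0$. Following Ref. [5], we separate the uniform components in the periodic system: $\phi=\phi_0+\psi$ and $\xi=\xi_0+\xi'$. Put $r=\tau-\xi_0$ and $m=r+3g\phi_0^2$. Then

$$H=\tfrac12r\phi_0^2+\tfrac14g\phi_0^4+\int\Big[\tfrac12(\nabla\psi)^2-\phi_0\xi'\psi+\tfrac12(m-\xi')\psi^2+g\phi_0\psi^3+\tfrac14g\psi^4\Big].$$

Since $u\sim g$, typical values are $\phi_0\sim g^{-1/4}$ and $r,m,\xi'\sim g^{1/2}$. The last four terms are thus of orders $g^{1/4}$, $g^{1/2}$, $g^{3/4}$ and $g$.

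Let $\mathcal D$ be the propagator $1/k^2$ of the nonzero periodic modes. Let $S_j$ be the sum of $k^{-2j}$ over these modes, and $A_j$ the same sum over the antiperiodic modes. Integration over $\psi$ gives, apart from the free determinant,

$$\begin{aligned}H_{\rm eff}={}&\tfrac12r\phi_0^2+\tfrac14g\phi_0^4+\tfrac12mS_1-\tfrac14m^2S_2-\tfrac14{\rm Tr}(\mathcal D\xi')^2+\tfrac34gS_1^2\\&-\tfrac12\phi_0^2\big[q-m\,\xi'\mathcal D^2\xi'+\xi'\mathcal D\xi'\mathcal D\xi'\big]+O(g^{3/2}),\end{aligned}\tag{7}$$

where $q=\xi'\mathcal D\xi'$ and spatial integrations are implied. The cross term of the linear and cubic vertices vanishes because $\int\mathcal D\xi'=0$.

Consider the disorder average of a smooth function of $f$, to order $g$. A term of Eq. (7) which is already of order $g$ enters it linearly, and may be replaced by its average over $\xi'$. The covariance of $\xi'$ is $2u[\delta({\bf x}-{\bf x}')-1]$, so

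$$\overline{{\rm Tr}(\mathcal D\xi')^2}=2u(S_1^2-S_2),\qquad\overline{\xi'\mathcal D^2\xi'}=2uS_2 ,$$

and the term cubic in $\xi'$ averages to zero. The term $\phi_0^2q$ is of order $g^{1/2}$, and its fluctuations must be kept. The variable $q$ is independent of $r$, with mean $2uS_1$ and variance $8u^2S_2$. Its higher cumulants first matter at order $g^{3/2}$.

Collecting terms, we get $H_{\rm eff}=\frac12R\phi_0^2+\frac14\tilde g\phi_0^4+\mathcal E(S)$, where

$$\begin{aligned}R&=r\,[1-(3g-2u)S_2]+3gS_1-q,\\ \mathcal E(S)&=\tfrac12rS_1-\tfrac14(r^2-2u)S_2+\tfrac14(3g-2u)S_1^2 .\end{aligned}\tag{8}$$

To this accuracy $R$ is Gaussian. At $\tau=0$ it has mean $(3g-2u)S_1$ and variance $2\tilde u$, and

$$\tilde g=g\,[1-3(3g-4u)S_2],\qquad\tilde u=u\,[1-2(3g-4u)S_2].\tag{9}$$

These three parameters agree with the one-loop replica expressions of Ref. [6].

The antiperiodic system has no zero mode. The same expansion gives its free determinant plus $\mathcal E(A)$. Write $a_j=A_j-S_j$. In $\mathcal E(A)-\mathcal E(S)$ we substitute $r=R-(3g-2u)S_1$, omitting a term of order $g$ with zero mean over $\xi'$. The terms quadratic in $A_1$ and $S_1$ combine into a square, and

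$$f=-c_0-\ln\int\frac{d\phi_0}{\sqrt{2\pi}}\,e^{-R\phi_0^2/2-\tilde g\phi_0^4/4}-\tfrac12a_1R+\tfrac14a_2(R^2-2u)-\tfrac14(3g-2u)a_1^2 ,\tag{10}$$

where $c_0$ comes from the free determinants.

The three constants are finite. To find them, consider the Gaussian model with squared mass $r$. Taking the product over $k_1$ first, we obtain

$$\Gamma(r)\equiv\frac12\ln\frac{\det_A(-\nabla^2+r)}{\det_P(-\nabla^2+r)}=\sum_{{\bf p}\in2\pi\mathbb Z^{D-1}}\ln\coth\frac{\sqrt{p^2+r}}2 .\tag{11}$$

By definition, $\Gamma(r)=-\frac12\ln r+c_0+\frac12a_1r-\frac14a_2r^2+\dots$. Hence

$$c_0=\ln2+\sum_{{\bf p}\ne0}\ln\coth\frac p2,\qquad a_1=\frac16-\sum_{{\bf p}\ne0}\frac1{p\sinh p},\qquad a_2=\frac7{360}-\sum_{{\bf p}\ne0}\frac{1+p\coth p}{2p^3\sinh p}.\tag{12}$$

In $D=4$ the first few terms give $c_0\simeq0.7193$, $a_1\simeq0.1627$ and $a_2\simeq0.0191$. Jacobi's formula $\sum_{{\bf n}\ne0}|{\bf n}|^{-2s}=8(1-4^{1-s})\zeta(s)\zeta(s-1)$, continued to $s=1$, gives $S_1=-2\ln2/\pi^2$.

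The only remaining divergence is the pole $1/(8\pi^2\epsilon)$ of $S_2$ in Eq. (9), which the renormalization of the couplings removes. The finite part of $S_2$ multiplies $3g_*-4u_*=O(g_*^2)$. Thus $\tilde g=g_*$ and $\tilde u=u_*$, with relative errors $O(\epsilon)$.

We now put $y=-R/\sqrt{g_*}$, $\lambda=u_*/g_*$ and $G(y)=\int d\varphi\,e^{y\varphi^2/2-\varphi^4/4}$. The PDF is then given parametrically by

$$f(y)=-c_0+\tfrac14\ln(4\pi^2g_*)-\ln G(y)+\tfrac12a_1\sqrt{g_*}\,y+\tfrac14g_*\big[a_2(y^2-2\lambda)-(3-2\lambda)a_1^2\big],\tag{13}$$

$$P(f)=\frac{1}{\sqrt{4\pi\lambda}}\;\frac{\exp\{-(y-\mu)^2/4\lambda\}}{G'(y)/G(y)-\frac12a_1\sqrt{g_*}-\frac12a_2\,g_*y}\,,\tag{14}$$

where $g_*=8\pi^2v_*/3$ and

$$\mu=-(3-2\lambda)S_1\sqrt{g_*}\simeq\frac{3\ln2}{\pi^2}\sqrt{g_*},\qquad\lambda=\frac34-\frac{9g_*}{64\pi^2}.\tag{15}$$

There is no adjustable parameter, and at fixed $y$ the error is $O(\epsilon^{3/4})$. Elsewhere in the critical window, $\mu$ is shifted by a multiple of $\tau L^{1/\nu}$.

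If the terms of orders $\sqrt{g_*}$ and $g_*$ are dropped, Eqs. (13) and (14) reduce to $f=f_{\rm DH}-c_0+\frac12\ln2\pi$. The corrections change the shape of the curve as well as its position.

The pure model provides a rough check. There $\lambda=0$, $y=-3S_1\sqrt{g_*}$, and $g_*=8\pi^2\epsilon/9$ to lowest order. At $\epsilon=1$ the leading term gives $f\simeq-0.20$ and Eq. (13) gives $f\simeq-0.56$. The published Monte Carlo value is $\ln0.5425\simeq-0.61$ [10].

### A. Asymptotics

The expansion above fails at $|y|\sim g_*^{-1/2}$, where the nonuniform modes are strongly affected. To leading exponential order as $g_*\to0$,

$$\ln P(f)\simeq-\frac{\rho^2}{4u_*},\tag{16}$$

where $\rho^2$ is the least value of $\int\xi^2$ among the profiles that produce the given $f$. We show that in both tails a uniform profile is a global minimizer.

*Left tail.* For $|f|\sim1/g_*$ both partition functions are given by saddle points. After rescaling the field, $g_*|f|=\min_Ah-\min_Ph$, with

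$$h[\phi]=\int\Big[\tfrac12(\nabla\phi)^2-\tfrac12\xi\phi^2+\tfrac14\phi^4\Big].$$

Take any profile with $\int\xi^2=\rho^2$, and let $\phi$ be its periodic minimizer, so that $-\nabla^2\phi-\xi\phi+\phi^3=0$. Multiplying by $\phi$ gives $\int\phi^4\le\int\xi\phi^2$. By the Schwarz inequality, $\int\phi^4\le\rho^2$ and $\int\phi^2\le\rho$.

As an antiperiodic trial field take $\phi({\bf x})\chi(x_1-a)$, with $\chi(x+1)=-\chi(x)$. This product substitution is familiar from vortex pinning [11]. Multiplying the field equation by $\phi\chi^2$ and integrating, we find

$$h[\phi\chi]-h[\phi]=\int\Big[\tfrac12\phi^2\chi'^2+\tfrac14\phi^4(1-\chi^2)^2\Big].$$

Averaging over the shift $a$ factorizes both terms. Therefore

$$g_*|f|\le W(\rho)\equiv\min_\chi\int_0^1dx\Big[\tfrac12\rho\,\chi'^2+\tfrac14\rho^2(1-\chi^2)^2\Big].\tag{17}$$

For $\xi\equiv\rho$ this is an equality, since every line parallel to $x_1$ then costs at least $W(\rho)$. As $W$ is increasing, the uniform profile is optimal.

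For $\rho\le\pi^2$ the minimizer in Eq. (17) is $\chi=0$, because $\int\chi'^2\ge\pi^2\int\chi^2$. For $\rho>\pi^2$ it is the one-node solution of $\chi''+\rho\chi(1-\chi^2)=0$, namely $\chi=\sqrt{2k^2/(1+k^2)}\;{\rm sn}(2Kx,k)$. Using $W=\frac14\rho^2(1-\int\chi^4)$, we obtain

$$g_*|f|=\begin{cases}\rho^2/4,&\rho\le\pi^2,\\[2pt] \tfrac43K^3\big[8(1+k^2)E-(1-k^2)(5+3k^2)K\big],&\rho=4(1+k^2)K^2,\end{cases}\tag{18}$$

where $K$ and $E$ are the complete elliptic integrals of modulus $k$.

The first line is the exponential tail $\ln P\simeq-(g_*/u_*)|f|$ of Ref. [3]. It ends at $|f|=\pi^4/4g_*$, where the antiperiodic system orders and forms a domain wall. Far beyond this point $W\simeq\frac{2\sqrt2}3\rho^{3/2}$, and

$$\ln P(f)\simeq-\frac{(3g_*|f|)^{4/3}}{16\,u_*}.\tag{19}$$

*Right tail.* Typical values of $|f|$ grow as $\frac14\ln(1/g_*)$, so this tail corresponds to fixed $f<0$ as $g_*\to0$. The operator $-\nabla^2-\xi$ must then be positive, and the quartic term can be dropped:

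$$|f|=\frac12\int_0^\infty\frac{dt}t\,({\rm Tr}_P-{\rm Tr}_A)\,e^{t(\nabla^2+\xi)} .$$

By the Feynman–Kac formula, this is the integral of $\exp\oint\xi\,dt$ over Brownian loops of odd winding number along $x_1$, with a positive, translation invariant measure. Jensen's inequality, applied to the translates of each loop, gives $|f|\ge\Gamma(-\xi_0)\ge\Gamma(\rho)$. Both are equalities for $\xi\equiv-\rho$. The right tail is therefore Eq. (16) with

$$|f|=\Gamma(\rho).\tag{20}$$

For $\rho\ll1$ this gives $\ln P\simeq-e^{4(f+c_0)}/4u_*$, which is the Gumbel tail of Ref. [3]. For $\rho\gg1$ we have $\ln\Gamma\simeq-\sqrt\rho$, so the PDF vanishes at $f=0$ with an essential singularity:

$$\ln P(f\to0^-)\simeq-\frac{\ln^4|f|}{4u_*}.\tag{21}$$

## IV. Exact results for the lattice model

Consider Ising spins on $\mathbb Z^D$, $D\ge2$, with weight $\exp\sum_eb_e\sigma_e$. Here $\sigma_e=\sigma_x\sigma_y$ for a nearest-neighbor bond $e=xy$, and $b_e=\beta J_e$ with $0<\beta<\infty$. We take $J_{xy}=\eta_x\eta_y\hat J_{xy}$, where $\eta_x\in\{0,1\}$ and $\hat J_e\in[0,1]$ are two independent families of independent, identically distributed variables. We assume that $J_e$ is not constant. This covers random bonds and site or bond dilution of any strength.

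We use the Fortuin–Kasteleyn (FK) representation [12], in which each satisfied bond is opened with probability $p_e=1-e^{-2b_e}$. FK measures obey the FKG inequality, increase with the $p_e$, and are largest for wired boundary conditions. Below, $c$ and $C$ are positive constants independent of $L$.

### A. Bound on the left tail

Let $X_\ell=\ln(Z_{++}/Z_{+-})$ be the free energy of a domain wall in the shell $\ell\le|x|_\infty\le2\ell$. The signs denote the spins fixed on its two surfaces.

**Theorem 1.** *There is $\delta>0$, depending only on $D$, with the following property. Suppose that ${\rm Prob}(X_\ell>t_0)\le\delta$ for some $t_0$ and all $\ell\le L$. Then both $Y=X_L$ and $Y=F_A-F_P$ on the torus of side $L$ satisfy*

$${\rm Prob}(Y>t)\le C\exp\big(-c\,t^{D/(D-1)}\big)\qquad\text{for all }t>0,\tag{22}$$

*where $c$ and $C$ depend only on $D$, $\beta$ and $t_0$.*

The hypothesis is a weak form of hyperscaling. It holds for all $L$ whenever $X_\ell$ has a limiting distribution. The exponent is that of the large deviations of the surface tension below $T_c$ [13], and it also follows from the tail relation for hierarchical lattices in Ref. [7]. What is new here is that it holds uniformly in $L$ at criticality, with no assumption on the tails.

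*Proof.* The ratio $e^{-X_\ell}$ is the wired FK probability that no open path crosses the shell. Similarly, $Z_A/Z_P$ is the FK probability that the torus has no open cycle of odd winding number along $x_1$.

Fix an integer $k\ge1$ and put $\ell=\lfloor L/(5k+5)\rfloor$. If $\ell=0$, closing one layer of bonds shows that $Y\le Ck^{D-1}$. Otherwise consider $k$ surfaces, $j=1,\dots,k$: the surfaces $|x|_\infty=L+5j\ell$ for the shell, or the planes $x_1=5j\ell$ for the torus. Cover each surface by at most $Ck^{D-1}$ cubes of radius $\ell$, centered on it at mutual distances larger than $\ell$. Surround each cube by its shell.

A crossing path, or a winding cycle, must cross one of the small shells of every surface. By the FKG inequality and comparison with wired boundary conditions, $Y\le U_j$ for each $j$, where $U_j$ is the sum of the variables $X_\ell$ of surface $j$. Different surfaces use disjoint sets of sites, so the $U_j$ are independent. Hence

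$${\rm Prob}(Y>t)\le\prod_{j=1}^k{\rm Prob}(U_j>t),\qquad t\ge Ck^{D-1},\tag{23}$$

and the left side vanishes if $\ell=0$. Each $U_j$ splits into a bounded number of sums of independent terms.

Let $\pi(t)=\max_{\ell\le L}{\rm Prob}(X_\ell>t)$. For $k=2$, each $U_j$ has at most $N=N(D)$ terms, with $N\ge2$. Applying Eq. (23) at all sizes up to $L$ gives $N^2\pi(Nt)\le[N^2\pi(t)]^2$ for $t\ge C$. Choose $\delta=1/(eN^2)$ and increase $t_0$ if necessary. Iteration gives $N^2\pi(N^it_0)\le\exp(-2^i)$, so that

$$\pi(t)\le Ce^{-ct^\gamma}\tag{24}$$

with $\gamma=\ln2/\ln N>0$.

We now improve the exponent. Suppose Eq. (24) holds with $\gamma\le1$, and let $U$ be a sum of $n$ independent copies of $X=X_\ell$. Put $z=\frac c2t^{\gamma-1}$. For $X\le t$ we have $zX\le\frac c2X^\gamma$, and thus

$$\overline{e^{zX}{\bf 1}_{X\le t}}\le1+z\,\overline{Xe^{cX^\gamma/2}}\le e^{Cz}.$$

It follows that ${\rm Prob}(U>t)\le n\pi(t)+e^{-z(t-Cn)}$. For large $t$ and $n\le t/2C$, this is at most $e^{-c't^\gamma}$.

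In Eq. (23), take $k$ to be a small multiple of $t^{1/(D-1)}$. This gives the bound (24), for both $\pi$ and $Y$, with $\gamma$ replaced by $\gamma+1/(D-1)$. After finitely many steps it holds with $\gamma=1$, and one more step gives Eq. (22). ∎

In $D=3$ the exponent is $3/2$, which excludes an exponential tail. As $D\to4$ it agrees with Eq. (19).

### B. Total free energy

**Theorem 2.** *Let $F$ be the free energy of a cube of volume $V=L^D$ at inverse temperature $\beta_L\to\beta$, where $\beta$ may be critical. The boundary conditions may be free, periodic, antiperiodic, or given by any fixed spins independent of the disorder. Then $(F-\overline F)/\sqrt V$ converges in distribution to a centered Gaussian. Its variance $s^2$ is positive and does not depend on the boundary conditions.*

Thus no nonrandom subtraction leaves a variable of order one. The order of the variance goes back to Ref. [8], and a central limit theorem is known for the random-field model with plus or minus boundary conditions [14]. We use the martingale method of Ref. [15]. Periodic and general boundary conditions also require the differentiability of $\Psi(\beta)=\lim V^{-1}\overline{\ln Z}$, which is verified in the Appendix.

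*Proof.* Let $\omega_x$ consist of $\eta_x$ and the $\hat J_e$ on the $D$ bonds leaving $x$ in the positive directions. Let $Z^{(x)}$ be the partition function with all bonds at $x$ deleted. It does not depend on $\omega_x$. In the FK representation,

$$\Delta_x\equiv\ln\frac Z{Z^{(x)}}=-\sum_{e\ni x}b_e-\ln\Pr(\text{all bonds at }x\text{ are closed}).\tag{25}$$

The probability is bounded away from zero, so $\Delta_x$ is bounded. For plus boundary conditions at fixed $\beta$, it converges monotonically to a translation covariant limit $\Delta_x^\infty$.

We first show that in all cases

$$\sum_x\overline{|\Delta_x-\Delta_x^\infty|}=o(V).\tag{26}$$

Use a prime for the system at $\max(\beta,\beta_L)$ whose outermost layer of spins is fixed to $+1$. In the original system, condition on the spins of that layer. The interior bonds then follow the wired measure, conditioned on the decreasing event that unlike spins are not joined. They are therefore dominated by the primed bonds.

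An interior bond is open with probability $p_e(1+\langle\sigma_e\rangle)/2$. A monotone coupling and Eq. (25) give

$$\sum_x|\Delta_x-\Delta'_x|\le C\sum_eJ_e\big[\langle\sigma_e\rangle'-\langle\sigma_e\rangle\big]+o(V).$$

Here we used $p_e\le2b_e$. The interior terms on the right are nonnegative, by the same domination and Griffiths' inequality.

Up to boundary terms, $V^{-1}\sum_e\overline{J_e\langle\sigma_e\rangle}$ is the derivative of the convex function $V^{-1}\overline{\ln Z}$. In both systems it therefore tends to $d\Psi/d\beta$, so the mean of the right side is $o(V)$. The same comparison applies to the plus system at $\beta$, and Eq. (26) follows.

Order the sites lexicographically. Let $T_x$ be the conditional average given $\{\omega_y:y\le x\}$, minus the conditional average given $\{\omega_y:y<x\}$. The $T_x$ are mutually orthogonal projections, and $T_x\ln Z=T_x\Delta_x$. Put $Y_x=T_x\Delta_x^\infty$. Each boundary variable changes $\ln Z$ by a bounded amount, so

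$$\overline{\Big(\ln Z-\overline{\ln Z}-\sum_xY_x\Big)^2}\le\sum_x\overline{(\Delta_x-\Delta_x^\infty)^2}+O(L^{D-1})=o(V).$$

The $Y_x$ are bounded, stationary martingale differences. By the ergodic theorem, $V^{-1}\sum_xY_x^2\to s^2\equiv\overline{Y_0^2}$. The martingale central limit theorem [16] now gives the Gaussian limit.

It remains to show that $s>0$. Conditioning $Y_0$ on $\omega_0$ gives $s^2\ge{\rm Var}\,\mathbb E[\Delta_0^\infty|\omega_0]$. By Griffiths' inequality, $\partial\Delta_0/\partial b_e=\langle\sigma_e\rangle^+\ge\tanh b_e$ for $e\ni0$. Hence this conditional average equals $\mathbb E[\sum_{e\ni0}\ln\cosh b_e|\omega_0]$ plus a nondecreasing function of $\omega_0$. The first term is nondecreasing and not constant. By the Harris inequality the two terms are nonnegatively correlated, so the variance is positive. ∎

## V. Conclusions

The critical free energy of a random Ising ferromagnet fluctuates on two scales. The total free energy is Gaussian on the scale $L^{D/2}$, so Eq. (1) does not describe it. The universal quantity is $F_P-F_A$, for which Eq. (1) is the first term of the expansion (13)–(15). Its tails are given by Eqs. (16), (18) and (20).

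Two limitations remain. The $\sqrt\epsilon$ series (6) is not accurate at $\epsilon=1$, so we do not claim a precise curve in $D=3$. Also, the hypothesis of Theorem 1 is expected, but not proved here, at the three-dimensional critical point. Since $Z_A/Z_P$ is an FK probability, it can be measured sample by sample in cluster simulations, with no background to subtract.

## Appendix: Differentiability of $\Psi$

For uniform couplings this is Raoufi's theorem [17]. We follow his strategy, with the changes needed for quenched couplings. The right and left derivatives of $\Psi$ are $D\,\overline{J_e\langle\sigma_e\rangle^+}$ and $D\,\overline{J_e\langle\sigma_e\rangle^0}$, taken in the plus and free states. Suppose that they differ.

*Currents* [18]. A current assigns integers $n_e\ge0$ to the bonds and has weight $\prod_eb_e^{n_e}/n_e!$. Its sources $\partial n$ are the sites of the box $\Lambda$ with odd total current. Let $Z^+_\Lambda(B)$ and $Z^0_\Lambda(B)$ be the total weights of currents with $\partial n=B$, respectively with and without the bonds leaving $\Lambda$. Then $\langle\sigma_B\rangle=Z_\Lambda(B)/Z_\Lambda(\emptyset)$.

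Let $n$ and $n'$ be independent sourceless currents of plus and free type. For either type and any finite set of bonds $S$,

$$\Pr(n_e=k_e,\ e\in S)=\Big\langle\prod_{e\in S}e^{-b_e\sigma_e}\frac{(b_e\sigma_e)^{k_e}}{k_e!}\Big\rangle .\tag{A1}$$

Hence the infinite-volume limits exist. Also, raising $n$ by 2 on finitely many bonds with $J_e>0$ preserves positivity of probabilities.

Griffiths' inequalities place $\langle\prod_i\sigma_{B_i}\rangle^+$ between $\prod_i\langle\sigma_{B_i}\rangle^+$ and the same product evaluated in disjoint plus boxes around the $B_i$. By Eq. (A1), distant local events for $n$ therefore factorize, with an error whose disorder mean tends to zero. By local approximation, so do the events that given sites lie in infinite $n$-clusters. Let $\theta_x$ be the probability of this event for the site $x$.

*Bridges.* Call $e=xy$ a bridge if $n_e=1$, $n'_e=0$, and $n+n'$ does not otherwise join $x$ to $y$. By the switching lemma [18], pairs with $(\partial n,\partial n')=(\emptyset,\{x,y\})$ have the same total weight as pairs with sources $(\{x,y\},\emptyset)$ in which $x$ and $y$ are joined inside $\Lambda$. In the remaining pairs with sources $(\{x,y\},\emptyset)$, raise $n_e$ from 0 to 1. Letting $\Lambda$ grow, we get

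$$b_e\big(\langle\sigma_e\rangle^+-\langle\sigma_e\rangle^0\big)\le\Pr(e\text{ is a bridge}).$$

By parity, both sides of a bridge contain infinite $n$-paths. So for some $\theta>0$, the event that $e$ is a bridge and $\theta_x\ge\theta$ has disorder-averaged probability $\alpha>0$. Call such bridges good.

By the Burton–Keane argument [19], no cluster of a translation invariant random subgraph of $\mathbb Z^D$ splits into three infinite parts when finitely many bonds are deleted. Also, the bonds with $J_e>0$ form at most one infinite cluster. If a bridge coexisted with a second infinite cluster of $n+n'$, we could join the two by raising $n$ along a finite path, which would create three such parts. Thus all bridges lie in one cluster, where they are linearly ordered, and the part between any two is finite.

Take $N$ translates of $e$ with spacing $M$, and put $m=\lfloor\alpha N/6\rfloor$. Let $\mathcal A_{ij}$ be the event that translates $i$ and $j$ are bridges with at least $m$ good translates between them in this order. With probability at least $\alpha/2$, at least $3m$ translates are good. Hence

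$$\sum_{i<j}\overline{\Pr(\mathcal A_{ij})}\ge\alpha m^2/2 .\tag{A2}$$

*Exchange of currents.* On $\mathcal A_{ij}$, let $\mathcal C$ be the finite cluster between the two bridges. Let $y,z\in\mathcal C$ be their inner ends and $y',z'$ their outer ends; there are four choices. For given $\mathcal C$, the finite-volume weight is at most

$$\beta^2\;w_{\mathcal C}\;Z^+_{\Lambda\setminus\mathcal C}(\{y',z'\})\;Z^0_{\Lambda\setminus\mathcal C}(\emptyset).$$

Here $w_{\mathcal C}$ is the weight of pairs on $\mathcal C$ with sources $(\{y,z\},\emptyset)$ that satisfy two conditions. First, $n+n'$ connects $\mathcal C$. Second, at least $m$ translates with $\theta_x\ge\theta$ lie on every $(n+n')$-path from $y$ to $z$.

Both conditions involve only $n+n'$, so we may exchange $n$ and $n'$ on $\mathcal C$. We also have $Z^+_{\Lambda\setminus\mathcal C}(\{y',z'\})\le Z^+_{\Lambda\setminus\mathcal C}(\emptyset)$. Apart from the factor $\beta^2$, the result is the weight of pairs on $\Lambda$ with sources $(\emptyset,\{y,z\})$ in which the cluster of $y$ is $\mathcal C$ and the same conditions hold.

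In such a pair, the $n'$-cluster of $y$ contains $m$ of the translated sites with $\theta_x\ge\theta$, and their $n$-clusters lie in $\mathcal C$. We sum over $\mathcal C$ in a fixed box, then over $n$ at fixed $n'$, and use $\langle\sigma_y\sigma_z\rangle^0\le1$. Letting first $\Lambda$ and then the box grow, we get

$$\Pr(\mathcal A_{ij})\le4\beta^2\max_I\ \Pr(\text{every }x\in I\text{ lies in a finite }n\text{-cluster}),$$

where $I$ runs over sets of $m$ translated sites with $\theta_x\ge\theta$.

As $M\to\infty$, factorization bounds the mean of the right side by $4\beta^2(1-\theta)^m$. Equation (A2) then gives $\alpha m^2\le4\beta^2N^2(1-\theta)^m$, which is false for large $N$. Hence $\Psi$ is differentiable. ∎

## References

1. A. B. Harris and T. C. Lubensky, Phys. Rev. Lett. **33**, 1540 (1974); D. E. Khmelnitskii, Zh. Eksp. Teor. Fiz. **68**, 1960 (1975); G. Grinstein and A. Luther, Phys. Rev. B **13**, 1329 (1976).
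2. A. Aharony and A. B. Harris, Phys. Rev. Lett. **77**, 3700 (1996); S. Wiseman and E. Domany, *ibid.* **81**, 22 (1998).
3. V. Dotsenko and Yu. Holovatch, Phys. Rev. E **90**, 052126 (2014), arXiv:1411.0263.
4. V. Dotsenko, Zh. Eksp. Teor. Fiz. **156**, 794 (2019); V. Dotsenko, Yu. Holovatch, M. Dudka, and M. Weigel, arXiv:1611.07817; R. Agrawal *et al.*, arXiv:2605.05915.
5. E. Brézin and J. Zinn-Justin, Nucl. Phys. B **257**, 867 (1985); J. Rudnick, H. Guo, and D. Jasnow, J. Stat. Phys. **41**, 353 (1985).
6. H. Chamati, E. Korutcheva, and N. S. Tonchev, arXiv:cond-mat/0107225.
7. C. Monthus and T. Garel, arXiv:0711.2878.
8. J. Wehr and M. Aizenman, J. Stat. Phys. **60**, 287 (1990).
9. H. Kleinert and V. Schulte-Frohlinde, Phys. Lett. B **342**, 284 (1995); B. N. Shalaev, S. A. Antonenko, and A. I. Sokolov, arXiv:cond-mat/9803388.
10. M. Hasenbusch, Phys. Rev. B **82**, 174433 (2010).
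11. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
12. G. Grimmett, *The Random-Cluster Model* (Springer, 2006).
13. M. Wouts, arXiv:0804.2208.
14. S. Chatterjee, arXiv:1710.09013.
15. H. Kesten and S. Lee, Ann. Appl. Probab. **6**, 495 (1996); M. D. Penrose, Ann. Probab. **29**, 1515 (2001).
16. D. L. McLeish, Ann. Probab. **2**, 620 (1974).
17. A. Raoufi, Ann. Probab. **48**, 760 (2020), arXiv:1710.07608.
18. M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).
19. R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).
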